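\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PP}{\ensuremath{\mathsf{P}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\pos}{\operatorname{pos}}

\title{Coloring 2-colorable tournaments with four colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament is \emph{2-colorable} if its vertex set is the union of two acyclic sets. Klingelhoefer and Newman showed that such a tournament can be colored with ten colors in polynomial time, and that coloring it with three colors is \NP-hard. We close this gap with a deterministic polynomial-time algorithm that uses four colors.

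The main step is an exact algorithm for 2-coloring \emph{light} tournaments, those in which no arc forms a directed triangle with all three vertices of another directed triangle. This answers a question of the same authors. We also show that 2-colorability is \NP-complete for the next class in their hierarchy of forbidden subtournaments. Together with the recently announced hardness of coloring 3-colorable graphs, our algorithm determines the complexity of coloring a $k$-colorable tournament with $\ell$ colors for all constants $k\le \ell$.
\end{abstract}

\section{Introduction}

A \emph{tournament} is an orientation of a complete graph. A \emph{$k$-coloring} of a tournament $T$ assigns one of $k$ colors to each vertex so that no directed cycle, or equivalently no directed triangle, is monochromatic. The least $k$ for which this is possible is the \emph{dichromatic number} $\vec\chi(T)$~\cite{Neu82}. Recognizing 2-colorable tournaments is \NP-complete~\cite{CHZ07}, so one relaxes the task: the input is promised to be 2-colorable, and the algorithm may use more than two colors. How many does it need in order to run in polynomial time?

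The directed triangles of a tournament form a 3-uniform hypergraph with the same colorings. For general 2-colorable 3-uniform hypergraphs, no constant number of colors suffices unless $\PP=\NP$~\cite{DRS05}. Klingelhoefer and Newman~\cite{KN24} discovered that tournaments behave differently, and placed the answer between four and ten. In this paper we show that it is four.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Tournament Type} & \textbf{\NP-Hard With} & \textbf{Previous Algorithm} & \textbf{This Paper}\\
\hline
2-Colorable & 3 \cite{KN24} & 10 \cite{KN24} & 4\\
\hline
2-Colorable light & -- & 5 \cite{KN24} & 2\\
\hline
3-Colorable & any constant \cite{KN24,FMW26} & $50g$ \cite{KN24} & $20g$\\
\hline
\end{tabular}
\caption{Numbers of colors. The last two columns refer to polynomial-time algorithms, and $g=g(n)$ is any number of colors with which 3-colorable $n$-vertex graphs can be colored in polynomial time.}
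\label{tab:results}
\end{table}

\paragraph{Previous Work.}
The algorithm of \cite{KN24} has two stages. An arc is \emph{heavy} if the vertices that complete it to a directed triangle contain a directed triangle among themselves, and a tournament without heavy arcs is \emph{light}. The first stage splits a 2-colorable tournament into two light ones, using an observation from hypergraph coloring~\cite{AKMR96,CF96,KNS01}. The second stage colors each part with five colors, by decomposing it along a shortest path. The same paper proves that three colors are \NP-hard to achieve, and asks whether a 2-colorable light tournament can be 2-colored in polynomial time or whether this is \NP-hard.

To our knowledge these bounds have not been improved. Aubian and Coulomb~\cite{AC26} use the ten-color algorithm to approximate the clique number of tournaments, and they record the question of the best number of colors. Chalermsook et al.~\cite{CGK26} extend the algorithm to 2-colorable digraphs with independence number $\alpha$, using $\frac{10}{3}(4^\alpha-1)$ colors. On the structural side, light tournaments are those that exclude one particular \emph{hero}, so their dichromatic number is bounded~\cite{BCC13}; it is at most eight~\cite{KN24}. For a different five-vertex hero, $\Delta(1,2,2)$, Kim et al.~\cite{KLR25} characterize the 2-colorable tournaments that exclude it.

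For three or more colors, the picture changed recently. Fei, Minzer and Wang~\cite{FMW26} announced that coloring a 3-colorable graph with any constant number of colors is \NP-hard (see also \cite{Ope26}). A reduction in \cite{KN24} carries this over to 3-colorable tournaments.

\paragraph{Our Results.}
We prove that 2-colorability of light tournaments can be decided in polynomial time (Theorem~\ref{thm:light}). Using this as the second stage above, we color every 2-colorable tournament with four colors (Theorem~\ref{thm:four}). Both numbers are best possible, the second unless $\PP=\NP$. Table~\ref{tab:results} compares them with the earlier bounds.

Our algorithm looks for an ordering of the vertices whose backward arcs form a bipartite graph. It rests on a decomposition, developed in Section~\ref{sec:decomp}, that comes from two facts about light tournaments. First, the two classes of any 2-coloring can be interleaved so that every prefix is described by at most eight vertices. This leaves polynomially many prefixes, but a dynamic program over them would still have to remember the colors of all backward arcs that enter a prefix. The second fact removes this obstacle. If five different components of the graph of backward arcs pass through a stretch of the ordering, then, after a simple normalization, the order of that stretch is forced. We can therefore cut the ordering into stretches that come from a polynomial-size list, each crossed by at most four components. In Section~\ref{sec:algs} we turn this into a dynamic program that carries four bits per stretch.

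In Section~\ref{sec:hardness} we show that Theorem~\ref{thm:light} is sharp in the following sense. If the sets of vertices that complete an arc to a triangle are required to be light, instead of acyclic, then 2-colorability is \NP-complete (Theorem~\ref{thm:H3}). We also state the resulting classification for all constants $k\le\ell$ (Corollary~\ref{cor:class}). Its case $k\ge3$ is the only place where we use \cite{FMW26}.

\subsection{Notation and Preliminaries}

Throughout, $T$ is a tournament with vertex set $V$, and $n=|V|\ge1$. We write $uv$ or $u\to v$ for an arc from $u$ to $v$. The out- and in-neighborhoods of $v$ are $N^+(v)$ and $N^-(v)$, and $N^-(D)=\bigcup_{v\in D}N^-(v)$ for $D\subseteq V$. A \emph{triangle} is always a directed triangle. A set of vertices is \emph{transitive} if it contains no directed cycle. A transitive set has a unique ordering in which all arcs go forward; its first vertex is the \emph{source} and its last is the \emph{sink}.

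For an arc $uv$, let $N(uv)=N^+(v)\cap N^-(u)$. The arc is \emph{heavy} if $N(uv)$ is not transitive, and $T$ is \emph{light} if it has no heavy arc.

Given an ordering of $V$, an arc is \emph{backward} if its head precedes its tail. A \emph{proper} coloring of an undirected graph has its usual meaning. Since every directed cycle contains a backward arc, we have the following standard fact.

\begin{observation}\label{obs:back}
If $c\colon V\to\{0,1\}$ gives different colors to the two ends of every backward arc of some ordering, then $c$ is a 2-coloring of $T$.
\end{observation}

\section{Window Decomposition of Light Tournaments}\label{sec:decomp}

In this section $T$ is light. Without knowing any coloring of $T$, we construct a polynomial-size family of pieces of orderings. We then show that every 2-coloring of $T$ is compatible with an ordering assembled from these pieces.

\subsection{A Small Family of Prefixes}

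\begin{definition}
A set $D$ \emph{absorbs} a set $S$ if $S\subseteq N^-(D)$, that is, if every vertex of $S$ has an out-neighbor in $D$.
\end{definition}

The proof of the next lemma reduces it to a Helly-type statement about a set system that is ABA-free in the sense of Keszegh and P\'alv\"olgyi~\cite{KP19}. That statement follows from a theorem of Keszegh~\cite{Kes22}; we include a direct argument for the weaker form we need. The idea of using a two-sided alternative of this kind to obtain polynomially many cuts appears in work of Bousquet, Lagoutte and Thomass\'e on separating cliques from stable sets~\cite{BLT14}.

\begin{lemma}\label{lem:absorb}
Let $X$ and $Y$ be disjoint transitive sets. Then $Y$ is absorbed by at most three vertices of $X$, or $X$ is absorbed by at most three vertices of $Y$.
\end{lemma}

\begin{proof}
Assume that the second alternative fails. Then $X\neq\emptyset$. For $y\in Y$ put $S_y=X\cap N^+(y)$. By assumption, any three or fewer of the sets $S_y$ have a common element. We must find at most three vertices of $X$ that meet every $S_y$.

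Let $t$ be the sink of $X$, and let $Y'=Y\cap N^+(t)$. We have $t\in S_y$ for all $y\in Y\setminus Y'$, so it suffices to meet the sets $S_y$ with $y\in Y'$ using two vertices.

\begin{claim}\label{clm:aba}
Let $y,y'\in Y'$ with $y\to y'$. If $x\in S_y\setminus S_{y'}$ and $x'\in S_{y'}\setminus S_y$, then $x\to x'$.
\end{claim}

\begin{proof}
We have $y\to x\to y'\to x'\to y$. Neither $x$ nor $x'$ equals $t$, because $t\to y$ and $t\to y'$. If $x'\to x$, then each of $y,x,t$ is an out-neighbor of $x'$ and an in-neighbor of $y'$. So the triangle $y\to x\to t\to y$ lies in $N(y'x')$, contradicting lightness.
\end{proof}

If some vertex lies in $S_y$ for all $y\in Y'$, we are done. Otherwise, let $Z\subseteq Y'$ be inclusion-minimal with $\bigcap_{z\in Z}S_z=\emptyset$. Then $|Z|\ge4$. By minimality, for each $z\in Z$ there is a vertex $x_z\notin S_z$ that lies in $S_{z'}$ for all $z'\in Z\setminus\{z\}$. Let $p$ and $q$ be the source and the sink of $Z$. We show that $\{x_p,x_q\}$ meets $S_y$ for every $y\in Y'$.

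Suppose that $x_p,x_q\notin S_y$. Choose $x\in S_y\cap S_p\cap S_q$, and choose $z\in Z$ with $x\notin S_z$. Then $z\notin\{y,p,q\}$, so $p\to z\to q$ and $x_p,x_q\in S_z$. Claim~\ref{clm:aba}, applied to $p\to z$ and to $z\to q$, gives
\[
x\to x_p\qquad\text{and}\qquad x_q\to x .
\]
On the other hand, $x\in S_y\setminus S_z$ and $x_p,x_q\in S_z\setminus S_y$. So the claim gives $x\to x_q$ if $y\to z$, and $x_p\to x$ if $z\to y$. Both are contradictions.
\end{proof}

\begin{definition}
Call a set \emph{basic} if it is $V$ or has the form $N^-(D)$ with $|D|\le4$. Let $\F$ be the family of all intersections of two basic sets.
\end{definition}

The family $\F$ has $O(n^8)$ members and can be listed in polynomial time.

\begin{lemma}\label{lem:prefix}
For every 2-coloring of $T$, there is an ordering of $V$ in which every monochromatic arc is forward and every prefix belongs to $\F$.
\end{lemma}

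\begin{proof}
Let $A=(a_1,\dots,a_p)$ and $B=(b_1,\dots,b_q)$ be the color classes in their transitive orders. Write $A_i=\{a_1,\dots,a_i\}$ and $B_j=\{b_1,\dots,b_j\}$. Call a pair $(i,j)$ with $0\le i\le p$ and $0\le j\le q$ \emph{good} if both of the following hold:
\begin{itemize}
\item[(a)] $i=p$, or $B_j$ is absorbed by at most three vertices of $A_{i+1}$;
\item[(b)] $j=q$, or $A_i$ is absorbed by at most three vertices of $B_{j+1}$.
\end{itemize}

We first check that $A_i\cup B_j\in\F$ when $(i,j)$ is good. If $i=p$, let $S=V$. Otherwise let $S=N^-(D\cup\{a_{i+1}\})$, where $D\subseteq A_{i+1}$ is the set given by (a). In both cases $S$ is basic, $S\cap A=A_i$ and $S\supseteq B_j$. In the same way, (b) gives a basic set $S'$ with $S'\cap B=B_j$ and $S'\supseteq A_i$. Hence $S\cap S'=A_i\cup B_j$.

The pair $(0,0)$ is good. We now show that if $(i,j)\ne(p,q)$ is good, then so is $(i+1,j)$ or $(i,j+1)$. Increasing $i$ preserves (a), and increasing $j$ preserves (b). So if $i=p$ then $(i,j+1)$ is good, and if $j=q$ then $(i+1,j)$ is good. In the remaining case, apply Lemma~\ref{lem:absorb} to $A_{i+1}$ and $B_{j+1}$. One alternative is condition (a) for $(i,j+1)$, and the other is condition (b) for $(i+1,j)$.

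Thus there is a sequence of good pairs from $(0,0)$ to $(p,q)$ in which each step adds one vertex to $A_i\cup B_j$. Order the vertices as they are added.
\end{proof}

\subsection{Windows}

A window describes one stretch of an ordering. It also says which vertices come before the stretch and which come after it, but does not order them.

\begin{definition}
A \emph{window} is a triple $\omega=(L,P,R)$, where $P=(w_1,\dots,w_m)$ is a possibly empty directed path, and $V$ is the disjoint union of $L$, $P$ and $R$. Set $\pos(v)=0$ for $v\in L$, $\pos(w_i)=i$, and $\pos(v)=m+1$ for $v\in R$. An arc $vu$ is \emph{backward in $\omega$} if $\pos(v)>\pos(u)$. Let $G_\omega$ be the undirected graph on $V$ whose edges are these arcs.

A connected component of $G_\omega$ is \emph{crossing} if it meets both $L$ and $R$. The window is \emph{wide} if it has at least five crossing components, and \emph{narrow} otherwise.
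\end{definition}

\begin{observation}\label{obs:between}
Let $vu$ be a backward arc of $\omega$ that lies in a component $C$ of $G_\omega$. If $w\notin C$ and $\pos(u)<\pos(w)<\pos(v)$, then $w\in N(vu)$.
\end{observation}

Indeed, $w$ is adjacent to neither $u$ nor $v$ in $G_\omega$, so $u\to w\to v$. The next lemma is the key to the algorithm. It says that a wide window is determined by $L$, $R$ and five vertices.

\begin{lemma}\label{lem:rigid}
There is a polynomial-time procedure whose input consists of disjoint sets $L,R\subseteq V$ and vertices $x_1,\dots,x_5\in L$, and which has the following property. If $\omega=(L,P,R)$ is a window in which $x_1,\dots,x_5$ lie in five distinct crossing components, then the procedure outputs $P$.
\end{lemma}

\begin{proof}
Suppose that such a window exists. Write $P=(w_1,\dots,w_m)$, and let $C_k$ be the component of $G_\omega$ that contains $x_k$. Assume that $w_1,\dots,w_r$ have been found, where $0\le r<m$. We show how to find $z=w_{r+1}$.

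The sets $K=L\cup\{w_1,\dots,w_r\}$ and $U=V\setminus(K\cup R)$ are known. So is every edge of $G_\omega$ with at least one end in $K$. Since $C_k$ contains a path from $x_k$ to $R$, a search from $x_k$ along the known edges reaches a vertex outside $K$. This gives a backward arc $e_k=v_ku_k$ in $C_k$ with $u_k\in K$ and $v_k\notin K$. For $1\le k<l\le5$, compute
\[
S_{kl}=U\cap N(e_k)\cap N(e_l).
\]
These sets are transitive because $T$ is light.

\begin{claim}\label{clm:source}
If $z\notin C_k\cup C_l$, then $z$ is the source of $S_{kl}$.
\end{claim}

\begin{proof}
For $h\in\{k,l\}$ we have $z\neq v_h$, and therefore $\pos(u_h)<\pos(z)<\pos(v_h)$. By Observation~\ref{obs:between}, $z\in S_{kl}$.

Suppose that some $y\in S_{kl}$ has $y\to z$. Then $y=w_s$ with $s>r+1$. The arc $yz$ is backward, so $y$ lies in the component $C$ of $z$, which differs from $C_k$ and $C_l$. Let $h\in\{k,l\}$. Since $y\in N(e_h)$, we have $y\to v_h$. This arc is not backward, because $y\notin C_h$, and so $\pos(v_h)>s$. Put $Q=\{w_{r+1},\dots,w_s\}$. All vertices of $Q$ lie strictly between $u_h$ and $v_h$, so Observation~\ref{obs:between} gives
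\begin{equation}\label{eq:Q}
Q\setminus C_h\subseteq N(e_h)\qquad\text{for }h\in\{k,l\}.
\end{equation}

If $Q\subseteq C$, then by \eqref{eq:Q} the directed cycle $w_{r+1}\to\dots\to w_s\to w_{r+1}$ lies in $N(e_k)$. Otherwise, take $w\in Q\setminus C$. By Observation~\ref{obs:between} applied to $yz$, the vertices $z,w,y$ form a triangle. The vertex $w$ lies outside $C_h$ for at least one $h\in\{k,l\}$, and by \eqref{eq:Q} the triangle lies in $N(e_h)$ for this $h$. Both cases contradict lightness.
\end{proof}

The vertex $z$ belongs to at most one of $C_1,\dots,C_5$. By Claim~\ref{clm:source}, it is the source of $S_{kl}$ for at least six of the ten pairs $k<l$. At most one vertex can have this property, so we can identify $z$. We repeat until $U$ is empty. If some step cannot be carried out, then no such window exists and the procedure stops.
\end{proof}

\subsection{The Decomposition}

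Wide windows are few in number, whereas narrow windows pass little information from left to right. We get both advantages by letting a window grow one vertex at a time and stopping when it becomes narrow.

\begin{definition}
Let $\omega=(L,P,R)$ be a window and let $z\in R$. The \emph{extension of $\omega$ by $z$} is $(L,P',R\setminus\{z\})$. Here $P'$ is obtained by inserting $z$ into $P$ immediately after its last in-neighbor on $P$, or at the front if it has none.
\end{definition}

There is an arc from $z$ to every vertex that follows it in $P'$. Hence $P'$ is a directed path, and the extension is a window. For the same reason, the following holds.

\begin{observation}\label{obs:extend}
Every arc that is backward in the extension of $\omega$ by $z$, but not in $\omega$, has the form $yz$ with $y\in R$.
\end{observation}

Let $\W_0$ be the family of windows $(L,P,R)$ with $L\in\F$ and $L\cup P\in\F$ that are wide or have $P$ empty. Let $\W$ be the family of narrow windows that are extensions of members of $\W_0$.

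\begin{lemma}\label{lem:count}
The family $\W$ has $O(n^{22})$ members and can be listed in polynomial time.
\end{lemma}

\begin{proof}
For all $L\subseteq L'$ in $\F$ and all $x_1,\dots,x_5\in L$, run the procedure of Lemma~\ref{lem:rigid} with $R=V\setminus L'$. Keep the output if it gives a wide window. Every crossing component has a vertex in $L$, so this finds all wide members of $\W_0$. Adding the windows with empty path, we list $\W_0$ and see that $|\W_0|=O(n^{8+8+5})$. Each member has at most $n$ extensions.
\end{proof}

\begin{definition}
A \emph{window decomposition} of $T$ is a sequence of windows $\omega_h=(L_h,P_h,R_h)$, $1\le h\le r$, such that $L_1=\emptyset$, $R_r=\emptyset$, and $L_{h+1}=L_h\cup P_h$ for all $h<r$.
\end{definition}

\begin{lemma}\label{lem:decomp}
For every 2-coloring $c$ of $T$, there is a window decomposition $\omega_1,\dots,\omega_r$ such that each $\omega_h$ belongs to $\W$ and $c$ is a proper coloring of each $G_{\omega_h}$.
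\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n$ be the ordering given by Lemma~\ref{lem:prefix}, and put $V_i=\{v_1,\dots,v_i\}$. Suppose that the paths of the windows chosen so far cover exactly $V_s$, where $0\le s<n$. Start from $(V_s,\emptyset,V\setminus V_s)$, and extend it successively by $v_{s+1},v_{s+2},\dots$. Stop as soon as an extension is narrow, and take that extension as the next window. This happens at the latest when $v_n$ is added, since a window with $R=\emptyset$ has no crossing component.

The window just before the last extension is wide or has an empty path, and its sets $L$ and $L\cup P$ are prefixes of the ordering. It therefore belongs to $\W_0$, and the chosen window belongs to $\W$.

The backward arcs of the starting window are backward in the ordering $v_1,\dots,v_n$. By Observation~\ref{obs:extend}, so are the backward arcs created by each extension. Hence none of them is monochromatic. Finally, each chosen window covers at least one new vertex, so the process ends with $R_r=\emptyset$.
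\end{proof}

\section{Algorithms for Coloring Tournaments}\label{sec:algs}

We now use the decomposition to 2-color light tournaments, and then derive the four-color algorithm.

\subsection{Light Tournaments}

\begin{theorem}\label{thm:light}
There is a deterministic polynomial-time algorithm that, given a light tournament, finds a 2-coloring or correctly reports that there is none.
\end{theorem}

We reduce the problem to reachability in an auxiliary digraph $\mathcal D$. Its nodes are the pairs $(\omega,\kappa)$ such that $\omega\in\W$, the graph $G_\omega$ is bipartite, and $\kappa$ is a proper $\{0,1\}$-coloring of the union of the crossing components of $G_\omega$. Since $\omega$ is narrow, there are at most $16$ choices of $\kappa$. For $\omega=(L,P,R)$ and $\omega'=(L',P',R')$, there is an arc from $(\omega,\kappa)$ to $(\omega',\kappa')$ if
\begin{itemize}
\item[(i)] $L'=L\cup P$, and
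\item[(ii)] the graph $G_\omega\cup G_{\omega'}$ has a proper coloring $V\to\{0,1\}$ that extends both $\kappa$ and $\kappa'$.
\end{itemize}
Condition (ii) can be tested by a graph search in time $O(n^2)$. Call a directed path in $\mathcal D$, possibly with a single node, \emph{complete} if its first window has $L=\emptyset$ and its last window has $R=\emptyset$.

Condition (ii) involves only two consecutive windows. The next lemma shows that this is enough.

\begin{lemma}\label{lem:glue}
From a complete path in $\mathcal D$, a 2-coloring of $T$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let the path be $(\omega_1,\kappa_1),\dots,(\omega_r,\kappa_r)$. Write $\omega_h=(L_h,P_h,R_h)$ and $G_h=G_{\omega_h}$. The windows form a window decomposition, so concatenating $P_1,\dots,P_r$ gives an ordering of $V$.

For $1\le h<r$, let $c_h$ be a proper coloring of $G_h\cup G_{h+1}$ that extends $\kappa_h$ and $\kappa_{h+1}$. Let $c_r$ be any proper $\{0,1\}$-coloring of $G_r$. For $1\le h\le r$, define $d_h\colon V\to\{0,1\}$ to equal $c_{h-1}$ on the components of $G_h$ that meet $L_h$, and to equal $c_h$ on all other components. (No $c_0$ is needed, since $L_1=\emptyset$.) Then $d_h$ is a proper coloring of $G_h$. If $G_h$ has crossing components, then $1<h<r$, and both $c_{h-1}$ and $c_h$ equal $\kappa_h$ on them. Consequently,
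\begin{equation}\label{eq:right}
d_h=c_h\quad\text{on every component of $G_h$ that meets $R_h$.}
\end{equation}

Set $c(v)=d_h(v)$ for $v\in P_h$. Let $vu$ be a backward arc of the concatenated ordering, with $u\in P_k$, $v\in P_l$ and $k\le l$. It is an edge of $G_h$ for all $k\le h\le l$. Consider any $h$ with $k\le h<l$. Since $v\in R_h$, \eqref{eq:right} gives $d_h(v)=c_h(v)$. Since $v$ is adjacent in $G_{h+1}$ to $u\in L_{h+1}$, the definition of $d_{h+1}$ gives $d_{h+1}(v)=c_h(v)$. It follows that
\[
c(v)=d_l(v)=d_{l-1}(v)=\dots=d_k(v)\ne d_k(u)=c(u).
\]
By Observation~\ref{obs:back}, $c$ is a 2-coloring of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
List $\W$ using Lemma~\ref{lem:count}, build $\mathcal D$, and search for a complete path. If there is one, Lemma~\ref{lem:glue} gives a 2-coloring.

Conversely, suppose that $T$ has a 2-coloring $c$. Take the windows $\omega_1,\dots,\omega_r$ of Lemma~\ref{lem:decomp}, and let $\kappa_h$ be the restriction of $c$ to the crossing components of $G_{\omega_h}$. Each $(\omega_h,\kappa_h)$ is a node of $\mathcal D$, and $c$ itself satisfies (ii) for consecutive nodes. So $\mathcal D$ has a complete path.

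The digraph $\mathcal D$ has $O(n^{22})$ nodes, and the total running time is $O(n^{46})$.
\end{proof}

\subsection{2-Colorable Tournaments}

\begin{theorem}\label{thm:four}
There is a deterministic polynomial-time algorithm that, given a tournament, finds a 4-coloring or correctly reports that the tournament is not 2-colorable. In particular, every 2-colorable tournament can be colored with four colors in polynomial time.
\end{theorem}

\begin{proof}
The first step is that of \cite{KN24}, which goes back to \cite{AKMR96,CF96,KNS01}. If an arc $uv$ is monochromatic in a 2-coloring, then $N(uv)$ lies in the other color class and is therefore transitive. So the heavy arcs of a 2-colorable tournament form a bipartite graph on $V$.

We compute this graph, and reject if it is not bipartite. Otherwise, let $V_1,V_2$ be any bipartition. An arc that is heavy in a subtournament is also heavy in $T$, so both $V_1$ and $V_2$ induce light tournaments. Apply Theorem~\ref{thm:light} to each of them. If one is not 2-colorable, then neither is $T$, and we reject. Otherwise, we use disjoint pairs of colors on $V_1$ and $V_2$.
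\end{proof}

It is shown in \cite{KN24} that if 2-colorable tournaments can be colored with $f$ colors and 3-colorable graphs with $g$ colors, both in polynomial time, then 3-colorable tournaments can be colored with $5fg$ colors in polynomial time. With $f=4$, this gives the last row of Table~\ref{tab:results}.

\begin{corollary}
If 3-colorable graphs can be colored with $g$ colors in polynomial time, then 3-colorable tournaments can be colored with $20g$ colors in polynomial time.
\end{corollary}

\section{Hardness of Coloring Tournaments}\label{sec:hardness}

\subsection{One Step Beyond Light Tournaments}

Following \cite{KN24}, let $H_0$ be a single vertex. Obtain $H_{k+1}$ from $H_k$ by adding an arc $uv$ on two new vertices, with $v\to w\to u$ for every vertex $w$ of $H_k$. Thus $H_1$ is a triangle, and $T$ is $H_2$-free exactly when it is light. Likewise, $T$ is $H_3$-free exactly when $N(e)$ induces a light tournament for every arc $e$. Theorem~\ref{thm:light} and the next theorem show that, unless $\PP=\NP$, 2-colorability of $H_k$-free tournaments is in \PP{} if and only if $k\le2$.

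\begin{theorem}\label{thm:H3}
Deciding whether an $H_3$-free tournament is 2-colorable is \NP-complete.
\end{theorem}

\begin{proof}
Membership in \NP{} is clear. As in \cite{KN24}, we reduce from 2-colorability of 3-uniform hypergraphs, which is \NP-complete~\cite{Lov73}. Let $\Hd$ be such a hypergraph, with at least four vertices and at least one hyperedge.

\emph{Construction.} The \emph{tokens} are the vertices of $\Hd$, which we call \emph{ordinary}, and three further tokens called \emph{pilots}. We choose orderings $\lambda_0,\dots,\lambda_s$ of the tokens, each with the pilots in the last three places. In some of these orderings, one triple of consecutive tokens is \emph{marked}. We require the following.
\begin{itemize}
\item[(a)] $\lambda_0=\lambda_1=\lambda_2$. The pilots are marked in $\lambda_0$. The first three tokens form a hyperedge, which is marked in $\lambda_2$.
\item[(b)] All other marked triples are hyperedges, and every hyperedge is marked in some $\lambda_i$.
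\item[(c)] For each $i<s$, the ordering $\lambda_{i+1}$ equals $\lambda_i$ or arises from it by swapping two consecutive ordinary tokens. Moreover, at most one of the following holds: $\lambda_i$ has a marked triple; $\lambda_{i+1}$ has a marked triple; $\lambda_i\ne\lambda_{i+1}$.
\end{itemize}
To obtain such a sequence of polynomial length, treat the hyperedges in turn, bring the tokens of each together by swaps, and repeat orderings as needed for (c).

The tournament $T$ has a vertex $g^i$ for each token $g$ and each $0\le i\le s$. The vertices with superscript $i$ form \emph{layer} $i$. Order the vertices by layer, and within layer $i$ according to $\lambda_i$. All arcs go forward, with two kinds of exceptions. For every $g$ and every $i<s$, there is a \emph{wire} $g^{i+1}\to g^i$. For every marked triple, there is a \emph{check} from its last vertex to its first vertex in the corresponding layer, which makes the triple a triangle.

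\emph{If $\Hd$ is 2-colorable, then so is $T$.} Extend a 2-coloring $\varphi$ of $\Hd$ to the pilots, using both colors on them. Give $g^i$ the color $\varphi(g)+i \bmod 2$. No wire is monochromatic. The only directed cycles that use no wire are the marked triples, and these are not monochromatic either.

\emph{If $T$ is 2-colorable, then so is $\Hd$.} Fix a 2-coloring of $T$. An arc $e$ is not monochromatic if both colors occur in $N(e)$. For a wire $e=g^{i+1}g^i$, the set $N(e)$ contains the pilots of layer $i$ if $g$ is ordinary. It contains all ordinary vertices of layer $i+1$ if $g$ is a pilot.

Both colors occur on the ordinary vertices of layer $1$. Indeed, let $g$ be the fourth token of $\lambda_1$. For each of the first three tokens $f$, there is a triangle $f^1\to g^1\to f^2\to f^1$. If the three vertices $f^1$ all had the color of $g^1$, then the three vertices $f^2$ would form a monochromatic triangle. It follows that no pilot wire between layers $0$ and $1$ is monochromatic. The pilots of layer $0$ form a triangle, so both colors occur on the pilots of layer $1$.

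Suppose now that in some layer $i$ with $1\le i<s$, both colors occur on the pilots and both colors occur on the ordinary vertices. Then no ordinary wire between layers $i$ and $i+1$ is monochromatic. Hence both colors occur on the ordinary vertices of layer $i+1$, and so no pilot wire between these layers is monochromatic. By induction, for every $i\ge1$ the tokens are colored in layer $i$ as in layer $1$, up to exchanging the two colors. Every hyperedge is a triangle in some layer $i\ge2$, so layer $1$ gives a 2-coloring of $\Hd$.

\emph{The tournament $T$ is $H_3$-free.} The tournament $H_2$ has five vertices, and deleting any one of them leaves a triangle. So it suffices to show, for each arc $e$, that $|N(e)|\le4$ or that some vertex is incident with all backward arcs inside $N(e)$.

Every vertex is the head of at most two backward arcs and the tail of at most two. If $xy$ is forward and $w\in N(xy)$, then $wx$ or $yw$ is backward, so $|N(xy)|\le4$. If $e=vu$ is backward, then each vertex of $N(e)$ lies between $u$ and $v$, or is the head of a backward arc from $u$, or is the tail of a backward arc to $v$. For a check, this gives $|N(e)|\le3$.

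Finally, let $e=g^{i+1}g^i$ be a wire. The only possible members of $N(e)$ outside layers $i$ and $i+1$ are $g^{i-1}$ and $g^{i+2}$, and these are incident with no backward arc inside $N(e)$. By (c), one of the following cases holds.
\begin{itemize}
\item Neither layer has a check. Then a backward arc inside $N(e)$ is the wire of a token that follows $g$ in $\lambda_i$ and precedes it in $\lambda_{i+1}$. There is at most one such token.
\item Layer $i$ has a check $zx$, layer $i+1$ has none, and $\lambda_i=\lambda_{i+1}$. If a wire $f^{i+1}f^i$ lies inside $N(e)$, then $f$ precedes $g$, which forces $f^i=x$. So all backward arcs inside $N(e)$ are incident with $x$.
\item Layer $i+1$ has a check $zx$, layer $i$ has none, and $\lambda_i=\lambda_{i+1}$. If a wire $f^{i+1}f^i$ lies inside $N(e)$, then $f$ follows $g$, which forces $f^{i+1}=z$. So all backward arcs inside $N(e)$ are incident with $z$. \qedhere
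\end{itemize}
\end{proof}

\subsection{Approximate Coloring of $k$-Colorable Tournaments}

We combine Theorem~\ref{thm:four} with three results from the literature.
\begin{enumerate}
\item Finding a 3-coloring of a 2-colorable tournament is \NP-hard~\cite{KN24}.
\item For each fixed $\ell>3$, distinguishing graphs with $\chi=3$ from graphs with $\chi>\ell$ reduces in polynomial time to distinguishing tournaments with $\vec\chi=3$ from tournaments with $\vec\chi>\ell$~\cite{KN24}.
\item For each fixed $\ell\ge3$, it is \NP-hard to distinguish 3-colorable graphs from graphs that are not $\ell$-colorable. This is from the preprint \cite{FMW26}.
\end{enumerate}

\begin{corollary}\label{cor:class}
Fix integers $2\le k\le\ell$. Finding an $\ell$-coloring of a $k$-colorable tournament can be done in polynomial time if $k=2$ and $\ell\ge4$, and is \NP-hard otherwise.
\end{corollary}

\begin{proof}
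For $k=2$, use Theorem~\ref{thm:four} and the first result. For $k\ge3$, the second and third results show that it is \NP-hard to color a 3-colorable tournament with any constant number of colors. (Adding a disjoint $K_3$ makes the chromatic number of a 3-colorable graph exactly three.) Every 3-colorable tournament is $k$-colorable.
\end{proof}

\section{Conclusion}

The number of colors needed for 2-colorable tournaments is now known, but the running time of our algorithm is far from practical. The structure that it uses is simple, and we have made no attempt to reduce the exponent.

\begin{problem}
Can 2-colorability of light tournaments be decided in time $O(n^c)$ for a small constant $c$?
\end{problem}

Klingelhoefer and Newman also asked whether one can efficiently find more than $n/10$ vertices that form a transitive set in a 2-colorable tournament. Theorem~\ref{thm:four} gives at least $n/4$, while a transitive set of size at least $n/2$ always exists. The hardness of 3-coloring does not by itself limit this problem.

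\begin{problem}
Is there an $\varepsilon>0$ such that a transitive set of size at least $(1/4+\varepsilon)n$ can be found in polynomial time in every 2-colorable tournament?
\end{problem}

\begin{thebibliography}{AKMR96}

\bibitem[AC26]{AC26}
Guillaume Aubian and Samuel Coulomb.
\newblock Clique number of tournaments II.
\newblock arXiv:2609.07481, 2026.

\bibitem[AKMR96]{AKMR96}
Noga Alon, Pierre Kelsen, Sanjeev Mahajan, and Hariharan Ramesh.
\newblock Coloring 2-colorable hypergraphs with a sublinear number of colors.
\newblock {\em Nordic Journal of Computing}, 3:425--439, 1996.

\bibitem[BCC$^+$13]{BCC13}
Eli Berger, Krzysztof Choromanski, Maria Chudnovsky, Jacob Fox, Martin Loebl, Alex Scott, Paul Seymour, and St\'ephan Thomass\'e.
\newblock Tournaments and colouring.
\newblock {\em Journal of Combinatorial Theory, Series B}, 103(1):1--20, 2013.

\bibitem[BLT14]{BLT14}
Nicolas Bousquet, Aur\'elie Lagoutte, and St\'ephan Thomass\'e.
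\newblock Clique versus independent set.
\newblock {\em European Journal of Combinatorics}, 40:73--92, 2014.

\bibitem[CF96]{CF96}
Hui Chen and Alan Frieze.
\newblock Coloring bipartite hypergraphs.
\newblock In {\em Integer Programming and Combinatorial Optimization (IPCO)}, pages 345--358, 1996.

\bibitem[CGK$^+$26]{CGK26}
Parinya Chalermsook, Harmender Gahlawat, Felix Klingelhoefer, Alantha Newman, and Chaoliang Tang.
\newblock Hardness and approximation for coloring digraphs.
\newblock In {\em International Colloquium on Automata, Languages, and Programming (ICALP)}, 2026. arXiv:2605.19654.

\bibitem[CHZ07]{CHZ07}
Xujin Chen, Xiaodong Hu, and Wenan Zang.
\newblock A min-max theorem on tournaments.
\newblock {\em SIAM Journal on Computing}, 37(3):923--937, 2007.

\bibitem[DRS05]{DRS05}
Irit Dinur, Oded Regev, and Clifford Smyth.
\newblock The hardness of 3-uniform hypergraph coloring.
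\newblock {\em Combinatorica}, 25(5):519--535, 2005.

\bibitem[FMW26]{FMW26}
Yumou Fei, Dor Minzer, and Shuo Wang.
\newblock On the hardness of 4-to-1 games with perfect completeness.
\newblock arXiv:2610.12378, 2026.

\bibitem[Kes22]{Kes22}
Bal\'azs Keszegh.
\newblock Discrete Helly-type theorems for pseudohalfplanes.
\newblock {\em European Journal of Combinatorics}, 2022. arXiv:2103.11142.

\bibitem[KLR$^+$25]{KLR25}
Seokbeom Kim, Taite LaGrange, Mathieu Rundstr\"om, Arpan Sadhukhan, and Sophie Spirkl.
\newblock The structure of $\Delta(1,2,2)$-free tournaments.
\newblock arXiv:2511.03234, 2025.

\bibitem[KN24]{KN24}
Felix Klingelhoefer and Alantha Newman.
\newblock Coloring tournaments with few colors: Algorithms and complexity.
\newblock {\em SIAM Journal on Discrete Mathematics}, 2024. Preliminary version in ESA 2023. arXiv:2305.02922.

\bibitem[KNS01]{KNS01}
Michael Krivelevich, Ram Nathaniel, and Benny Sudakov.
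\newblock Approximating coloring and maximum independent sets in 3-uniform hypergraphs.
\newblock {\em Journal of Algorithms}, 41(1):99--113, 2001.

\bibitem[KP19]{KP19}
Bal\'azs Keszegh and D\"om\"ot\"or P\'alv\"olgyi.
\newblock An abstract approach to polychromatic coloring: Shallow hitting sets in ABA-free hypergraphs and pseudohalfplanes.
\newblock {\em Journal of Computational Geometry}, 2019. arXiv:1410.0258.

\bibitem[Lov73]{Lov73}
L\'aszl\'o Lov\'asz.
\newblock Coverings and colorings of hypergraphs.
\newblock In {\em Proceedings of the 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing}, pages 3--12, 1973.

\bibitem[Neu82]{Neu82}
Victor Neumann-Lara.
\newblock The dichromatic number of a digraph.
\newblock {\em Journal of Combinatorial Theory, Series B}, 33(3):265--270, 1982.

\bibitem[Ope26]{Ope26}
OpenAI.
\newblock Hardness of finding large independent sets in three-colorable graphs.
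\newblock Preprint, \url{https://github.com/openai/math}, 2026.

\end{thebibliography}

\end{document}
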